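\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\IMM}{\mathrm{IMM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Homogeneous Depth-3 Lower Bounds via Matrix Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study depth-$3$ circuits for the product of $d$ matrices of dimension
$n\times n$ by evaluating them at inputs in which each matrix has a single
nonzero entry. The following results hold over every field.
\begin{itemize}
\item Our main contribution is a proof, about a dozen lines long, of the
theorem of Kumar, Maheshwari and Sarma that homogeneous depth-$3$ circuits for
this product have size at least $n^{d-1}/2^d$. It uses no derivatives, no
coefficient matrices and no counting of monomials.
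\item A larger set of inputs raises the bound to $((n+1)/2)^{d-1}$.
\item For even $n$, top fan-in $(1/2+1/n)^{\lfloor d/4\rfloor}n^{d-1}$
suffices. Hence a loss exponential in $d$ is unavoidable.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Iterated matrix multiplication is a standard hard problem for arithmetic
circuits of small depth. Nisan and Wigderson~\cite{NW97} used the span of
partial derivatives to show that homogeneous depth-$3$ circuits for it have size
$\Omega(n^{d-1}/d!)$. Kumar, Maheshwari and Sarma~\cite{KMS13} replaced $d!$ by
$2^d$. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Main Result; {\cite[Theorem 1.1]{KMS13}}]
\label{thm:main}
Over any field, a homogeneous depth-$3$ circuit that multiplies $d$ matrices of
dimension $n\times n$ has top fan-in, and hence size, at least $n^{d-1}/2^d$.
This holds even if only the $(1,1)$ entry is computed.
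\end{theorem}

The idea is that multiplying matrix units tests two strings for equality. If
the matrices in odd positions encode a string $u\in[n]^{d-1}$ and those in even
positions encode a string $v$, the output is $1$ when $u=v$ and $0$ otherwise.
Multiplying out a circuit of top fan-in $k$ therefore writes the identity matrix
of order $n^{d-1}$ as a sum of $k2^d$ matrices of rank at most one.

The proof in~\cite{KMS13} defines a matrix with polynomial entries and maximizes
its rank over substitutions. It establishes how this quantity behaves under sums
and products (Propositions 3.3 and 3.5 and Corollary 3.6 there), applies these
rules factor by factor (Lemma 4.1), and counts paths in a graph to find an
identity block (Lemma 4.2). The shortest other route we know combines the
measure of~\cite{NW97} with the partition of~\cite{KMS13}. There one shows by
the product rule that the derivatives of a gate lie in the span of its $2^d$
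subproducts. One then computes the derivatives of the matrix product with
respect to the even positions, and counts the distinct monomials among them.
Both routes manipulate spaces or matrices of polynomials. Here we only
substitute zeros and ones. The circuit side becomes one use of the distributive
law, and the other side becomes one product of matrix units.

What we offer is a simplification, and we do not claim a new lower bound method.
The rank comparison underneath is the one in~\cite{KMS13}. The split into odd
and even positions is also taken from there, and we believe it goes back
to~\cite{NW97}. The closest work in technique is by Forbes, Kumar and
Saptharishi~\cite{FKS16}. They replace derivatives by evaluations, through a
measure called shifted evaluation dimension, and obtain a depth-$3$ lower bound
for a polynomial in $\mathsf{VNP}$. Chillara~\cite{Chi21} applies their approach
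to iterated matrix multiplication at depth four. Bounding the rank of a
two-party table of values is classical in communication complexity~\cite{MS82}.

We add two complements, neither of which is needed for
Theorem~\ref{thm:main}. The first comes from using all splits of the positions
at once.

\begin{theorem}
\label{thm:sharper}
The bound in Theorem~\ref{thm:main} can be raised to $((n+1)/2)^{d-1}$.
\end{theorem}

This is exponential in $d$ already for $n=2$, where Theorem~\ref{thm:main} is
trivial. Hardness for matrices of constant dimension is not itself new; see
\cite[Section 8]{Lan13} for $n=3$. The second complement is an application of
Winograd's inner product identity~\cite{Win68}.

\begin{theorem}
\label{thm:upper}
Over any field and for even $n$, the $(1,1)$ entry of the product has a
homogeneous depth-$3$ circuit of top fan-in at most
$(1/2+1/n)^{\lfloor d/4\rfloor}\,n^{d-1}$.
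\end{theorem}

Taking $n\ge4$, we see that $2^d$ cannot be replaced by $2^{o(d)}$ in the bound
on the top fan-in.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:depth3} contains
the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sharper}
and~\ref{thm:upper} are proved in Sections~\ref{sec:sharper}
and~\ref{sec:upper}. No outside result is used in any of the proofs.

\section{Preliminaries}
\label{sec:prelims}

Fix a field $\F$ and integers $n,d\ge1$, and write $[n]=\{1,\dots,n\}$. Let
$X_1,\dots,X_d$ be $n\times n$ matrices of distinct variables. The $(1,1)$ entry
of $X_1\cdots X_d$ is a homogeneous polynomial of degree $d$, denoted by $\IMM$.
A \emph{point} is a $d$-tuple of $n\times n$ matrices over $\F$. Points are
added entrywise.

A \emph{homogeneous depth-$3$ circuit} of \emph{top fan-in} $k$ is an expression
$\sum_{i=1}^k\prod_{j=1}^{d_i}\ell_{ij}$ in which every $\ell_{ij}$ is a linear
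form without constant term. Its size is at least $k$. A circuit for the whole
matrix product contains one for $\IMM$, so it is enough to consider $\IMM$.

The \emph{matrix unit} $E_{a,b}$ has entry $1$ in position $(a,b)$ and $0$
elsewhere. Thus $E_{a,b}E_{b',c}$ is $E_{a,c}$ if $b=b'$, and is zero otherwise.
For a string $u=(u_1,\dots,u_{d-1})\in[n]^{d-1}$ we always put $u_0=u_d=1$.

\section{Lower Bounds against Homogeneous Depth-3 Circuits}
\label{sec:depth3}

We begin with the circuit.

\begin{lemma}
\label{lem:table}
Suppose $\IMM$ has a homogeneous depth-$3$ circuit of top fan-in $k$. For any
finite families of points $(p_u)$ and $(q_v)$, the matrix with entries
$\IMM(p_u+q_v)$ has rank at most $k2^d$.
\end{lemma}

\begin{proof}
Products with $d_i\ne d$ contribute nothing in degree $d$, so we may delete
them. Then
\[
\IMM(p_u+q_v)
=\sum_{i}\prod_{j=1}^d\bigl(\ell_{ij}(p_u)+\ell_{ij}(q_v)\bigr)
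=\sum_{i}\sum_{J\subseteq[d]}\ \prod_{j\in J}\ell_{ij}(p_u)
 \prod_{j\notin J}\ell_{ij}(q_v).
\]
There are at most $k2^d$ terms. Each is a function of $u$ times a function of
$v$, and so is a matrix of rank at most one.
\end{proof}

It remains to choose the points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u,v\in[n]^{d-1}$ take the $d$-tuples
\[
p_u=(E_{u_0,u_1},\,0,\,E_{u_2,u_3},\,0,\,\dots),\qquad
q_v=(0,\,E_{v_1,v_2},\,0,\,E_{v_3,v_4},\,\dots).
\]
At $p_u+q_v$ the matrix product is
$E_{u_0,u_1}E_{v_1,v_2}E_{u_2,u_3}E_{v_3,v_4}\cdots$. The indices that meet
between factors $t$ and $t+1$ are $u_t$ and $v_t$, so this product is $E_{1,1}$
if $u=v$ and zero otherwise. Hence the matrix in Lemma~\ref{lem:table} is the
identity of order $n^{d-1}$, and $n^{d-1}\le k2^d$.
\end{proof}

\section{A Sharper Lower Bound}
\label{sec:sharper}

We now let an arbitrary set $S\subseteq[d]$ play the role of the odd positions.
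Call $t\in[d-1]$ a \emph{switch} of $S$ if exactly one of $t$ and $t+1$ lies in
$S$.

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
Consider the pairs $(S,u)$ with $S\subseteq[d]$ and $u\in[n]^{d-1}$ such that
$u_t=1$ whenever $t$ is not a switch of $S$. To specify a pair, we say whether
$1\in S$ and then choose one of $n+1$ options for each $t\in[d-1]$: no switch,
or a switch with a given value of $u_t$. So there are $2(n+1)^{d-1}$ pairs.

Let $p_{S,u}$ have $E_{u_{t-1},u_t}$ in each position $t\in S$ and zero
elsewhere. Let $q_{S,u}$ have $E_{u_{t-1},u_t}$ in each position $t\notin S$ and
zero elsewhere. We evaluate $\IMM$ at $p_{S,u}+q_{T,v}$.

If there is some $t\in T\setminus S$, then the $t$-th matrix is zero and the
value is $0$. If $T=S$, then we are multiplying matrix units. The adjacent
indices agree automatically except at a switch $t$, where they are $u_t$ and
$v_t$. Since $u$ and $v$ agree outside the switches, the value is $1$ if $u=v$
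and $0$ otherwise.

Thus the diagonal entries are $1$, and a nonzero entry off the diagonal has
$T\subsetneq S$. When the pairs are listed in order of increasing $|S|$, the
matrix is triangular and has full rank. Lemma~\ref{lem:table} gives
$2(n+1)^{d-1}\le k2^d$.
\end{proof}

\section{An Upper Bound}
\label{sec:upper}

Writing $\IMM$ as the sum of its monomials takes $n^{d-1}$ products. We save a
constant factor on each block of four matrices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
An entry of a product of four consecutive matrices has the form
$\sum_{a,b,c\in[n]}x_ay_{ab}z_{bc}w_c$. Group the values of $b$ into $n/2$ pairs
$\{b,b'\}$. Winograd's identity, which is checked by expanding, reads
\[
y_{ab}z_{bc}+y_{ab'}z_{b'c}
=(y_{ab}+z_{b'c})(y_{ab'}+z_{bc})-y_{ab}y_{ab'}-z_{bc}z_{b'c}.
\]
Put $x=\sum_a x_a$ and $w=\sum_c w_c$. The contribution of the pair $\{b,b'\}$
is then
\[
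\sum_{a,c}x_a(y_{ab}+z_{b'c})(y_{ab'}+z_{bc})w_c
-\sum_a x_ay_{ab}y_{ab'}\,w-\sum_c x\,z_{bc}z_{b'c}w_c,
\]
which consists of $n^2+2n$ products of four linear forms. So the entry is a sum
of $(1/2+1/n)n^3$ such products.

Now write $d=4m+r$ with $0\le r\le3$, and cut $X_1,\dots,X_d$ into $m$ blocks of
four matrices and $r$ single matrices. Summing over the indices between
consecutive blocks expresses $\IMM$ as a sum of $n^{m+r-1}$ terms, each a
product of one entry from every block. Substituting the expression above and
multiplying out gives
\[
n^{m+r-1}\bigl((1/2+1/n)n^3\bigr)^m=(1/2+1/n)^m\,n^{d-1}
\]
products of $d$ linear forms.
\end{proof}

\end{document}
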